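\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Zn}{\mathbb{Z}^{2n}}
\newcommand{\Fp}{F^p_\varphi}
\newcommand{\Lp}{L^p_\varphi}
\newcommand{\BF}{\mathcal{B}(F^p_\varphi)}
\newcommand{\QL}{\mathrm{QL}^\varphi_p}
\newcommand{\Tp}{\mathcal{T}^\varphi_p}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quasi-locality and compactness on Fock spaces]{Quasi-locality, Toeplitz approximation and compactness on generalized Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

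\begin{abstract}
Let $0<p<\infty$ and let $\Fp$ be the Fock space of a weight with $dd^c\varphi\simeq\omega_0$. We determine, up to constants, the distance from an arbitrary bounded operator on $\Fp$ to the set of Toeplitz operators with bounded symbols. It follows that this set is dense in the Toeplitz algebra, which coincides with the closure of the weakly localized operators and with the algebra of quasi-local operators. Density persists for symbols that vanish off a set $\Omega$ exactly when $\Omega$ is thick. An operator in the algebra is compact if and only if its Berezin transform tends to zero, and it suffices to test this along one thick set. We also estimate the essential norm of every bounded operator and settle the three numbered problems of Hu, Lv and Wick, two of them in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Write $dV$ for Lebesgue measure on $\Cn$, $B(z,r)$ for the open ball of radius $r$ about $z$, and $d(E,F)$ for the Euclidean distance between two sets. Put $d^c=\frac i4(\overline\partial-\partial)$ and $\omega_0=dd^c|z|^2$. We fix a real function $\varphi\in C^2(\Cn)$ such that
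\begin{equation}\label{e:weight}
M_1\omega_0\le dd^c\varphi\le M_2\omega_0
\end{equation}
for some constants $M_1,M_2>0$. For $0<p\le\infty$, the space $\Lp$ consists of the measurable functions $f$ for which
$$
\|f\|_{p,\varphi}=\|fe^{-\varphi}\|_{L^p(dV)}
$$
is finite, and the Fock space $\Fp$ is the subspace of entire functions. The choice $\varphi=\frac\alpha2|z|^2$ gives the classical spaces $F^p_\alpha$. The Fock--Sobolev spaces are also of this form.

Let $\ip fg=\int f\overline g\,e^{-2\varphi}dV$, let $K_z(w)=K(w,z)$ be the reproducing kernel of $F^2_\varphi$, and let $k_z=K_z/\sqrt{K(z,z)}$. The Bergman projection and the Toeplitz operator with symbol $b$ are
$$
Pg(z)=\int_{\Cn}g(w)K(z,w)e^{-2\varphi(w)}dV(w),\qquad T_bf=P(bf).
$$
We denote by $\BF$ the bounded operators on $\Fp$. For $T\in\BF$, the operator norm is $\|T\|$, the essential norm $\|T\|_e$ is the distance from $T$ to the compact operators, and the Berezin transform is $\widetilde T(z)=\ip{Tk_z}{k_z}$. The Toeplitz algebra $\Tp$ is the closed algebra generated by the operators $T_b$ with $b\in L^\infty$.

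\medskip

On the classical spaces with $1<p<\infty$ this algebra is well understood. Following the work of Axler and Zheng \cite{AZ} and Su\'arez \cite{Su} on Bergman spaces, Bauer and Isralowitz \cite{BI} proved that an operator is compact exactly when it lies in the Toeplitz algebra and its Berezin transform vanishes at infinity. Xia and Zheng \cite{XZ} and Isralowitz, Mitkovski and Wick \cite{IMW} replaced membership in the algebra by decay conditions on $\ip{Tk_z}{k_w}$, called sufficient and weak localization. Xia \cite{Xia} then discovered, for $p=2$, that every weakly localized operator is a norm limit of single Toeplitz operators. Fulsche \cite{Fu1} and Hagger \cite{Ha} extended this to $F^p_\alpha$ with $1<p<\infty$, Fulsche \cite{Fu2} treated the Toeplitz algebra for $p=1,\infty$, and Dewage \cite{De} treated bounded symmetric domains. These density theorems concern Banach spaces on which a transitive group of symmetries acts.

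A general weight has no such group. For $1<p<\infty$, the criterion of \cite{Is,IMW} is the off-diagonal condition
\begin{equation}\label{e:offdiag}
\lim_{z\to\infty}\ \sup_{w\in B(z,r)}|\ip{Tk_z}{k_w}|=0,
\end{equation}
and \cite[Proposition 1.5]{Is} reduces it to $\widetilde T\to0$ under the assumption that suitable translation operators exist. Hu, Lv and Wick \cite{HLW} reached the exponents $0<p\le1$. Their main results, Theorems 2.13 and 2.15, concern the algebra generated by the weakly localized operators. An element $T$ of that algebra is compact if and only if \eqref{e:offdiag} holds for all $r$, and
\begin{equation}\label{e:HLW}
\|T\|_e\simeq\limsup_{z\to\infty}\|Tk_z\|_{p,\varphi}.
\end{equation}
In the neighbouring setting of the disc, Duan, Hong, Wang and Wang \cite{DHWW} recently obtained a Berezin criterion without translations, for two-sided doubling radial weights and $1<p<\infty$. Li and Wang \cite{LW} showed that for one-sided doubling weights the criterion can fail in the Toeplitz algebra.

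\medskip

Our aim is to describe $\Tp$ and its compact elements for every weight satisfying \eqref{e:weight} and every $0<p<\infty$. The main result, Theorem \ref{t:dist}, states that every $T\in\BF$ satisfies
\begin{equation}\label{e:main}
\inf_{b\in L^\infty}\|T-T_b\|\ \simeq\ \lim_{r\to\infty}\ \sup_{d(E,F)\ge r}\|M_{\chi_E}TPM_{\chi_F}\|_{\Fp\to\Lp},
\end{equation}
where $M_g$ is multiplication by $g$. The symbols may be required to vanish off any given thick set. This yields Xia's theorem for all these weights and exponents (Theorem \ref{t:alg}). For $p\le1$ it shows that a single one of the four conditions defining weak localization is necessary and sufficient for membership in $\Tp$. To our knowledge, Xia's theorem was not known for general $\varphi$ even when $p=2$, nor for $p<1$ even when $\varphi$ is Gaussian. Formula \eqref{e:main} and the statement about thick sets appear to be new for $F^2_\alpha$ as well.

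Section \ref{s:QL} contains these results. In Section \ref{s:compact} we improve the main results of \cite{HLW}. Condition \eqref{e:offdiag} is replaced by decay of $\widetilde T$ along one thick set, and \eqref{e:HLW} becomes a special case of a formula valid for all bounded operators. We also characterize all compact operators when $p\le1$, which is \cite[Problem 5.2]{HLW}. Section \ref{s:symbols} gives negative answers, for every weight, to \cite[Problems 5.3 and 5.4]{HLW}. Some comments are collected in Section \ref{s:remarks}.

\medskip

From now on $0<p<\infty$ and $s=\min\{1,p\}$, so that $\|\cdot\|^s$ is subadditive. Sets are Borel sets. The letters $c,C$ stand for positive constants that depend only on $n,p,\varphi$ and on any parameters shown as subscripts. We write $A\simeq B$ if $cB\le A\le CB$.

\section{The operator class $\QL$}\label{s:QL}

We begin with the two notions of localization to be compared.

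\begin{defin}\label{d:QL}
For $T\in\BF$ and $r>0$ set
$$
\lambda_p(T,r)=\sup_{d(E,F)\ge r}\|M_{\chi_E}TPM_{\chi_F}\|_{\Fp\to\Lp},\qquad
\mu_p(T,r)=\sup_{z\in\Cn}\|\chi_{B(z,r)^c}Tk_z\|_{p,\varphi}.
$$
Let $\lambda_p(T)$ and $\mu_p(T)$ be their limits as $r\to\infty$. We call $T$ quasi-local, and write $T\in\QL$, if $\lambda_p(T)=0$.

Following \cite{IMW,HLW}, we call $T$ weakly localized if the two functions
$$
\sup_{z}\int_{|w-z|\ge r}|\ip{Tk_z}{k_w}|^s\,dV(w),\qquad
\sup_{z}\int_{|w-z|\ge r}|\ip{k_z}{Tk_w}|^s\,dV(w)
$$
are finite at $r=0$ and tend to $0$ as $r\to\infty$.
\end{defin}

In \cite{IMW,HLW} boundedness is deduced from weak localization, so nothing is lost by assuming it. The term quasi-local comes from coarse geometry; see \cite{ST,SZ}. A set $\Omega\subset\Cn$ is \emph{thick} if there are $R_0,\gamma>0$ with
$$
V(\Omega\cap B(z,R_0))\ge\gamma\qquad\text{for all }z\in\Cn.
$$
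We write $L^\infty(\Omega)$ for the bounded functions that vanish off $\Omega$.

The following facts are due to Schuster and Varolin \cite{SV}. They are also listed in \cite[Theorem 2.1]{Is} and, for (1) and (2), in \cite[Lemmas 2.2 and 2.3]{HLW}.

\begin{lm}\label{l:SV}
\begin{enumerate}[{\normalfont(1)}]
\item There is $\theta>0$ with $|K(z,w)|e^{-\varphi(z)-\varphi(w)}\le Ce^{-\theta|z-w|}$. Moreover $K(z,z)\simeq e^{2\varphi(z)}$.
\item Every entire $f$ satisfies $|f(z)e^{-\varphi(z)}|^p\le C\int_{B(z,1)}|fe^{-\varphi}|^p\,dV$.
\item $P$ is bounded on $L^q_\varphi$ for $1\le q\le\infty$, and $Pf=f$ for $f\in F^\infty_\varphi$.
\end{enumerate}
\end{lm}

By (2), $\Fp\subset F^\infty_\varphi$. By (1), $\|k_z\|_{p,\varphi}\le C$ and
$$
\|\chi_ETk_z\|^p_{p,\varphi}\simeq\int_E|\ip{Tk_z}{k_w}|^p\,dV(w).
$$

To treat all exponents together we use an amalgam space. For $j\in\Zn\subset\Cn$ let $Q_j=j+[0,1)^{2n}$ and $m_j(g)=\operatorname{ess\,sup}_{Q_j}|g|e^{-\varphi}$. Let $W^p$ be the space defined by $\|g\|_{W^p}=\|(m_j(g))_j\|_{\ell^p}<\infty$. Put $\rho=\sqrt{2n}+1$ and $E^+=\{z:d(z,E)<\rho\}$. Clearly $\|g\|_{p,\varphi}\le\|g\|_{W^p}$. In the other direction, Lemma \ref{l:SV}(2) gives
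\begin{equation}\label{e:amalgam}
\|\chi_Ef\|_{W^p}\le C\|\chi_{E^+}f\|_{p,\varphi}\qquad\text{for entire }f.
\end{equation}
For a bounded Borel function $a$ on $\Cn\times\Cn$ define
$$
I_ag(w)=e^{\varphi(w)}\int_{\Cn}a(w,z)g(z)e^{-\varphi(z)}dV(z),\qquad [a]_{ij}=\sup_{Q_i\times Q_j}|a|.
$$
Since $m_i(I_ag)\le\sum_j[a]_{ij}m_j(g)$, the norm of $I_a$ on $W^p$ is at most the norm of the matrix $([a]_{ij})$ on $\ell^p$. If $[a]_{ij}\le\sigma_{i-j}$, the latter is at most $\|\sigma\|_{\ell^s}$. Together with Lemma \ref{l:SV}(1), this gives
\begin{equation}\label{e:Pdecay}
\|\chi_EP(\chi_Fg)\|_{W^p}\le Ce^{-\theta d(E,F)/2}\|g\|_{W^p}.
\end{equation}
In particular $P:W^p\to\Fp$ is bounded and $\|T_b\|\le C\|b\|_\infty$. We say that $a$ has \emph{width $r$} if $a(w,z)=0$ for $|w-z|>r$. In that case, as an operator on $\Fp$,
\begin{equation}\label{e:band}
\|PI_a\|\le C_r\|a\|_\infty .
\end{equation}

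\begin{lm}\label{l:kernel}
Let $T\in\BF$ and $\kappa_T(w,z)=(TK_z)(w)e^{-\varphi(w)-\varphi(z)}$.
\begin{enumerate}[{\normalfont(1)}]
\item The map $z\mapsto Tk_z$ is continuous into $\Fp$, the function $(TK_z)(w)$ is holomorphic in $(w,\overline z)$, and $|\kappa_T(w,z)|\simeq|\ip{Tk_z}{k_w}|\le C\|T\|$.
\item $TPg=I_{\kappa_T}g$ for compactly supported $g\in W^p$. If $p\le1$, this holds for all $g\in W^p$.
\item Let $p\le1$ and $D\subset\Cn\times\Cn$, and put $D^+=\bigcup_{(w,z)\in D}B(w,\rho)\times B(z,\rho)$. Then
$$
\|PI_{\chi_D\kappa_T}\|^p\le C\sup_z\int_{\Cn}\chi_{D^+}(w,z)|\ip{Tk_z}{k_w}|^p\,dV(w).
$$
\end{enumerate}
\end{lm}

\begin{proof}
For $z$ in a compact set $S$ we have $|K_z(w)|e^{-\varphi(w)}\le C_Se^{-\theta|w|}$. By dominated convergence, $z\mapsto K_z$ is continuous into $\Fp$. For the same reason, if $\nu$ is a finite complex measure on $S$, the Riemann sums of $\int K_z\,d\nu(z)$ converge in $\Fp$. Hence
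$$
T\Big(\int K_z\,d\nu(z)\Big)(w)=\int(TK_z)(w)\,d\nu(z).
$$
Taking for $\nu$ the measure $d\overline z_l$ on a triangle in a coordinate line, Morera's theorem shows that the continuous function $(TK_z)(w)$ is antiholomorphic in each $z_l$. The estimates in (1) come from Lemma \ref{l:SV}. Taking $d\nu=ge^{-2\varphi}dV$ gives (2) for compactly supported $g$. If $p\le1$, then $W^p\subset L^1_\varphi$ and $\kappa_T$ is bounded, so we may pass to the limit along $\chi_{B(0,R)}g\to g$.

For (3), put $a=\chi_D\kappa_T$ and apply Lemma \ref{l:SV}(2) in each variable. We obtain
$$
[a]_{ij}^p\le C\int_{Q_j^+}\int_{Q_i^+}\chi_{D^+}|\kappa_T|^p\,dV(w)\,dV(z).
$$
Now sum over $i$, and recall that for $p\le1$ the $p$-th power of the norm of the matrix on $\ell^p$ is at most $\sup_j\sum_i[a]_{ij}^p$.
\end{proof}

The next lemma is standard in this subject (compare \cite{SV}). It serves as a local substitute for translations.

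\begin{lm}\label{l:local}
For $R>0$ and $x\in\Cn$ there is a holomorphic function $h$ on $B(x,R)$ with $|\varphi-\operatorname{Re}h|\le C_R$ there. The constant does not depend on $x$.
\end{lm}

\begin{proof}
Let $B'=B(x,R+1)$. A mollification preserves \eqref{e:weight} and can be chosen to change $\varphi$ by at most $1$ on $B'$, so we may take $\varphi$ smooth. The closed real form $i\partial\overline\partial\varphi$ has coefficients bounded by $C$. The Poincar\'e homotopy formula gives a real $1$-form $\beta$ on $B'$ with $d\beta=i\partial\overline\partial\varphi$ and $|\beta|\le C_R$. Comparing types, $\overline\partial\beta^{0,1}=0$. By H\"ormander's $L^2$ existence theorem for $\overline\partial$ on a ball \cite[Chapter IV]{Ho}, there is a smooth $u$ with $\overline\partial u=\beta^{0,1}$ and $\|u\|_{L^2(B')}\le C_R$.

The function $\psi=2\operatorname{Im}u$ satisfies $i\partial\overline\partial\psi=d\beta$. So $\varphi-\psi$ is pluriharmonic, and equals $\operatorname{Re}h$ for some holomorphic $h$. Since $|\Delta\psi|=|\Delta\varphi|\le C$, the value $\psi(z)$ differs from the mean of $\psi$ over $B(z,1)$ by at most $C$. Thus $|\psi|\le C_R$ on $B(x,R)$.
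\end{proof}

Let $X(x,R)$ be the space of bounded functions $H$ on $B(x,2R)\times B(x,2R)$ that are holomorphic in the first variable and antiholomorphic in the second, with the supremum norm. The following inequality is a uniform version of the injectivity of the Berezin transform. Used directly, it gives the compactness criterion. Its dual form gives the density theorem.

\begin{lm}\label{l:prop}
Given $R,\gamma,\eps>0$, there is $N=N(n,R,\gamma,\eps)$ such that
$$
\sup_{B(x,R)\times B(x,R)}|H|\le\eps\|H\|_\infty+N\int_E|H(u,u)|\,dV(u)
$$
for all $x\in\Cn$, all $H\in X(x,R)$, and all $E\subset B(x,R)$ with $V(E)\ge\gamma$.
\end{lm}

\begin{proof}
We may take $x=0$. If the lemma fails, there are such $H_m$ and $E_m$ with
$$
\|H_m\|_\infty=1,\qquad\sup_{B(0,R)^2}|H_m|>\eps,\qquad\int_{E_m}|H_m(u,u)|\,dV(u)\le1/m.
$$
By Montel's theorem we may assume that $H_m\to H\in X(0,R)$ uniformly on $B(0,R)^2$. Then $H\not\equiv0$ and $\int_{E_m}|H(u,u)|\,dV\to0$. The real-analytic function $H(u,u)$ determines all the Taylor coefficients of $H$ at the origin. So it is not identically zero, and its zero set is null. Choose $\delta>0$ such that $\{u\in B(0,R):|H(u,u)|<\delta\}$ has measure less than $\gamma/2$. Then $\int_{E_m}|H(u,u)|\,dV\ge\gamma\delta/2$ for every $m$, a contradiction.
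\end{proof}

Berger and Coburn \cite{BC} used the duality between injectivity of the Berezin transform and density of Toeplitz operators to approximate compact operators. We apply that idea on one ball at a time, with uniform bounds, and then add up the pieces.

\begin{prop}\label{p:toep}
Let $\Omega$ be thick and $r,\eps>0$. There are constants $M,R'$ with the following property. For every bounded Borel function $a$ of width $r$ there is $b\in L^\infty(\Omega)$ with
$$
\|b\|_\infty\le M\|a\|_\infty\qquad\text{and}\qquad\|PI_a-T_b\|\le\eps\|a\|_\infty .
$$
If $a(w,z)=0$ for $z$ outside a set $S$, then $b$ vanishes outside the $R'$-neighbourhood of $S$.
\end{prop}

\begin{proof}
Normalize $\|a\|_\infty=1$, and put $R=R_0+r+\rho$ and $R'=2R$. For $j\in\Zn$, the function $a^{(j)}(w,z)=a(w,z)\chi_{Q_j}(z)$ vanishes off $B(j,R)^2$. The set $E_j=\Omega\cap B(j,R)$ has measure at least $\gamma$. Take $h_j$ on $B(j,2R)$ from Lemma \ref{l:local}, and define a functional on $X(j,R)$ by
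$$
\Lambda_j(H)=\iint a^{(j)}(w,z)\,e^{h_j(z)-\varphi(z)}\,e^{\overline{h_j(w)}-\varphi(w)}\,H(z,w)\,dV(z)\,dV(w).
$$
Let $\delta>0$. By Lemma \ref{l:prop}, with $N=N(n,R,\gamma,\delta)$,
$$
|\Lambda_j(H)|\le C_R\Big(\delta\|H\|_\infty+N\int_{E_j}|H(u,u)|\,dV(u)\Big).
$$
Give $X(j,R)\oplus L^1(E_j)$ the norm $\delta\|H\|_\infty+N\|v\|_{L^1}$. Regard $\Lambda_j$ as a functional on the subspace of pairs $(H,v)$ with $v(u)=H(u,u)$, and extend it by the Hahn--Banach theorem. The second component of the extension is a function $\beta_j\in L^\infty(E_j)$ with $\|\beta_j\|_\infty\le C_RN$ and
\begin{equation}\label{e:HB}
\Big|\Lambda_j(H)-\int_{E_j}\beta_j(u)H(u,u)\,dV(u)\Big|\le C_R\,\delta\,\|H\|_\infty .
\end{equation}
If $a^{(j)}=0$ we take $\beta_j=0$. Set $b_j=\chi_{E_j}\beta_je^{2\varphi-2\operatorname{Re}h_j}$ and $b=\sum_jb_j$. The balls $B(j,R)$ have bounded overlap, so $\|b\|_\infty\le C_RN$. The support of $b$ is as stated.

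Fix $f\in\Fp$ and $x\in\Cn$, and apply \eqref{e:HB} to
$$
H(z,w)=f(z)e^{-h_j(z)}\,K(x,w)e^{-\overline{h_j(w)}}.
$$
For this function $\Lambda_j(H)=PI_{a^{(j)}}f(x)$, and the integral in \eqref{e:HB} equals $T_{b_j}f(x)$. Moreover
$$
\|H\|_\infty\le C_R\,e^{\varphi(x)}e^{-\theta|x-j|}y_j,\qquad\text{where }y_j=\sup_{B(j,2R)}|f|e^{-\varphi}.
$$
Summing over $j$, which is justified by dominated convergence, we get
$$
|(PI_a-T_b)f(x)|\,e^{-\varphi(x)}\le C_R\,\delta\sum_je^{-\theta|x-j|}y_j .
$$
By \eqref{e:amalgam}, $\|(y_j)\|_{\ell^p}\le C_R\|f\|_{p,\varphi}$. Hence $\|PI_a-T_b\|\le C_R\delta$. The constant $C_R$ does not depend on $\delta$, so it remains to take $\delta$ small.
\end{proof}

We now approximate a general operator by operators $PI_a$ of finite width. For $r>2\rho$ and $j\in\Zn$ put
$$
F_j=r\big(j+[0,1)^{2n}\big),\qquad G_j=r\big(j+[-1,2)^{2n}\big),
$$
so that $d(F_j,G_j^c)\ge r$. Given $T\in\BF$, define
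\begin{equation}\label{e:Ar}
a_r(w,z)=\kappa_T(w,z)\sum_j\chi_{G_j}(w)\chi_{F_j}(z),\qquad A_r=PI_{a_r}.
\end{equation}
The function $a_r$ is bounded and has width $2\sqrt{2n}\,r$. Approximants of this kind go back to \cite{Su} and are used in \cite{IMW,HLW}. For $p>1$ the next proposition is a quantitative form, in our setting, of the theorem that quasi-local operators are limits of band operators \cite{ST,SZ}. Its proof uses the familiar device of decoupling by a random subset.

\begin{prop}\label{p:band}
Let $T\in\BF$ and $r>2\rho$. Then
$$
\|T-A_r\|\le C\mu_p(T,r-2\rho)\ \text{ if }p\le1,\qquad\|T-A_r\|\le C\lambda_p(T,r)\ \text{ if }p>1.
$$
\end{prop}

\begin{proof}
Let $p\le1$. By Lemma \ref{l:kernel}(2), $T-A_r=PI_{\chi_D\kappa_T}$ with $D=\bigcup_jG_j^c\times F_j$. On $D^+$ we have $|w-z|\ge r-2\rho$, so Lemma \ref{l:kernel}(3) applies.

Let $p>1$ and $f\in\Fp$. For a finite set $\Lambda\subset\Zn$ put $f_\Lambda=\sum_{j\in\Lambda}\chi_{F_j}f$. By Lemma \ref{l:kernel}(2) and the identity $PT=T$,
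\begin{equation}\label{e:finite}
TPf_\Lambda-PI_{a_r}f_\Lambda=P\sum_{j\in\Lambda}\chi_{G_j^c}TP(\chi_{F_j}f).
\end{equation}
Let $J$ be one of the $9^n$ cosets of $3\Zn$ in $\Zn$. The cubes $G_i$, $i\in J$, partition $\Cn$. Choose $I\subset J$ at random, including each index independently with probability $1/2$, and set
$$
E_I=\bigcup_{i\in J\setminus I}G_i,\qquad F_I=\bigcup_{j\in I\cap\Lambda}F_j .
$$
Then $d(E_I,F_I)\ge r$. For $w\in G_i$, the probability that $i\notin I$ and $j\in I$ is $1/4$ if $j\ne i$, and $0$ if $j=i$. So, pointwise,
$$
\sum_{j\in J\cap\Lambda}\chi_{G_j^c}TP(\chi_{F_j}f)=4\,\mathbb E\big[\chi_{E_I}TP(\chi_{F_I}f)\big].
$$
By Minkowski's inequality, the $\Lp$ norm of this function is at most $4\lambda_p(T,r)\|f\|_{p,\varphi}$. Since $P$ is bounded on $\Lp$, the function \eqref{e:finite} has norm at most $C\lambda_p(T,r)\|f\|_{p,\varphi}$. Finally, $f_\Lambda\to f$ in $W^p$ as $\Lambda$ increases to $\Zn$.
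\end{proof}

\begin{lm}\label{l:QL}
The functional $\lambda_p^s$ is subadditive and $\lambda_p(T)\le C\|T\|$. The class $\QL$ is a closed algebra that contains $T_b$ for every $b\in L^\infty$. If $p\le1$, then $\mu_p(T)\le C\lambda_p(T)$.
\end{lm}

\begin{proof}
The first sentence follows from \eqref{e:amalgam} and \eqref{e:Pdecay}, and it shows that $\QL$ is a closed subspace. Let $d(E,F)\ge2r$, let $G=\{z:d(z,F)<r\}$, and let $\|f\|_{p,\varphi}\le1$. Then
$$
\chi_ET_bP(\chi_Ff)=\chi_EP\big(\chi_G\,bP(\chi_Ff)\big)+\chi_EP\big(b\,\chi_{G^c}P(\chi_Ff)\big).
$$
By \eqref{e:Pdecay}, both terms have norm at most $C\|b\|_\infty e^{-\theta r/2}$. So $T_b\in\QL$.

For $S,T\in\BF$ put $u=TP(\chi_Ff)$, and write $\chi_ESu=\chi_ESP(\chi_Gu)+\chi_ESP(\chi_{G^c}u)$. The first term has norm at most $C\lambda_p(S,r)\|T\|$. By \eqref{e:amalgam}, the second has norm at most
$$
C\|S\|\,\|\chi_{(G^c)^+}u\|_{p,\varphi}\le C\|S\|\,\lambda_p(T,r-\rho).
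$$
Thus $\QL$ is closed under products.

For the last assertion write $k_z=P(\chi_{B(z,r)}k_z)+P(\chi_{B(z,r)^c}k_z)$. By Lemma \ref{l:SV}(1), $\|\chi_{B(z,r)^c}k_z\|_{W^p}\le Ce^{-\theta r/2}$. Therefore
$$
\mu_p(T,2r)^p\le C\lambda_p(T,r)^p+C\|T\|^pe^{-p\theta r/2},
$$
and we let $r\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{t:dist}
Let $0<p<\infty$ and let $\Omega$ be thick. Every $T\in\BF$ satisfies
$$
\inf_{b\in L^\infty(\Omega)}\|T-T_b\|\simeq\lambda_p(T).
$$
If $p\le1$, both quantities are comparable to $\mu_p(T)$. The constants are independent of $T$ and $\Omega$.
\end{thm}

\begin{proof}
Denote the infimum by $\delta(T)$. By Lemma \ref{l:QL}, $\lambda_p(T)=\lambda_p(T-T_b)\le C\|T-T_b\|$ for every bounded $b$. So $\lambda_p(T)\le C\delta(T)$. By Proposition \ref{p:toep}, each $A_r$ is a norm limit of operators $T_b$ with $b\in L^\infty(\Omega)$. Hence $\delta(T)\le\|T-A_r\|$ for all $r>2\rho$. Proposition \ref{p:band} now gives $\delta(T)\le C\lambda_p(T)$ if $p>1$, and $\delta(T)\le C\mu_p(T)$ if $p\le1$. In the latter case $\mu_p(T)\le C\lambda_p(T)$ by Lemma \ref{l:QL}.
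\end{proof}

\begin{thm}\label{t:alg}
Let $0<p<\infty$, let $\Omega$ be thick, and let $T\in\BF$. The following are equivalent:
\begin{enumerate}[{\normalfont(A)}]
\item $T\in\Tp$;
\item $T$ is a norm limit of weakly localized operators;
\item $T\in\QL$;
\item $T$ is a norm limit of operators $T_b$ with $b\in L^\infty(\Omega)$.
\end{enumerate}
If $p\le1$, they are also equivalent to
\begin{enumerate}[{\normalfont(A)}]\setcounter{enumi}{4}
\item $\displaystyle\lim_{r\to\infty}\sup_z\int_{B(z,r)^c}|\ip{Tk_z}{k_w}|^p\,dV(w)=0$.
\end{enumerate}
If a set $\Omega$ is not thick, the identity operator does not satisfy {\normalfont(D)}.
\end{thm}

\begin{proof}
Theorem \ref{t:dist} shows that (C) is equivalent to (D), and to (E) when $p\le1$. The implication (D)$\Rightarrow$(A) is immediate, and (A)$\Rightarrow$(C) is part of Lemma \ref{l:QL}. By Lemma \ref{l:SV}(1),
$$
|\ip{T_bk_z}{k_w}|\le C\|b\|_\infty\int_\Omega e^{-\theta|u-z|-\theta|u-w|}dV(u)\le C\|b\|_\infty e^{-\theta|z-w|/2},
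$$
so (D) implies (B).

For (B)$\Rightarrow$(C) it suffices to consider a weakly localized $T$, since $\QL$ is closed. If $p\le1$, then $T$ satisfies (E). Let $p>1$. In the definition of $\lambda_p(T,r)$ we may restrict to bounded $F$, because $\chi_{F\cap B(0,R)}f\to\chi_Ff$ in $W^p$. Lemma \ref{l:kernel}(2) and Schur's test then give
$$
\lambda_p(T,r)\le\Big(\sup_z\int_{|w-z|\ge r}|\kappa_T|\,dV(w)\Big)^{1/p}\Big(\sup_w\int_{\Cn}|\kappa_T|\,dV(z)\Big)^{1-1/p},
$$
which tends to $0$.

If $\Omega$ is not thick, there are points $x_m$ with $V(\Omega\cap B(x_m,m))<1/m$. For $b\in L^\infty(\Omega)$ we get $|\widetilde{T_b}(x_m)|\le C\|b\|_\infty\int_\Omega e^{-2\theta|u-x_m|}dV(u)\to0$. The identity has Berezin transform $1$, so its distance from every such $T_b$ is at least $c$.
\end{proof}

\section{Compactness and essential norms}\label{s:compact}

We first record some routine facts.

\begin{lm}\label{l:compact}
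\begin{enumerate}[{\normalfont(1)}]
\item If $b$ is bounded and compactly supported, then $T_b$ is compact and $\|T_bk_z\|_{p,\varphi}\to0$ as $z\to\infty$. Moreover, $T_b$ is a norm limit of Toeplitz operators with symbols in $C_c^\infty(\Cn)$.
\item If $L$ is compact on $\Fp$, then $\|M_{\chi_{B(0,R)^c}}L\|_{\Fp\to\Lp}\to0$ as $R\to\infty$, and $\sup_z|\ip{Lk_z}{k_w}|\to0$ as $w\to\infty$.
\item If $p>1$, every compact operator on $\Fp$ is quasi-local.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For $b$ supported in a compact set $S$, Lemma \ref{l:SV}(1) gives
$$
\|T_bf\|_{p,\varphi}\le C_S\|b\|_{L^1}\sup_S|f|e^{-\varphi}.
$$
The three claims follow, respectively, from Montel's theorem, from the decay of $k_z$ on $S$, and from mollifying $b$.

(2) The image of the unit ball under $L$ is totally bounded, so its elements have uniformly small tails. The second claim then follows from Lemma \ref{l:SV}(2).

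(3) The operator $LP$ is compact on $\Lp$. Its adjoint is compact on $L^{p'}_\varphi$, where $p'=p/(p-1)<\infty$. The same tail argument gives $\|LPM_{\chi_{B(0,R)^c}}\|_{\Lp\to\Lp}\to0$. If $d(E,F)\ge2R$, then one of $E,F$ misses $B(0,R)$. So $\lambda_p(L,2R)\to0$.
\end{proof}

The next result removes the assumption on translation operators from \cite[Proposition 1.5]{Is}. No localization is needed.

\begin{prop}\label{p:berezin}
Let $T\in\BF$ and let $\Omega$ be thick. If $\widetilde T(z)\to0$ as $z\to\infty$ in $\Omega$, then \eqref{e:offdiag} holds for every $r>0$.
\end{prop}

\begin{proof}
Let $R\ge\max\{R_0,r\}$ and $x\in\Cn$, and take $h$ on $B(x,2R)$ from Lemma \ref{l:local}. By Lemma \ref{l:kernel}(1), the function
$$
H(w,z)=(TK_z)(w)\,e^{-h(w)-\overline{h(z)}}
$$
lies in $X(x,R)$. Its modulus is comparable to $|\ip{Tk_z}{k_w}|$, with constants that depend on $R$ but not on $x$. Lemma \ref{l:prop} gives
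$$
\sup_{z,w\in B(x,R)}|\ip{Tk_z}{k_w}|\le C_R\Big(\eps\|T\|+N\int_{\Omega\cap B(x,R)}|\widetilde T|\,dV\Big).
$$
Let $x\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{thm}\label{t:compact}
Let $0<p<\infty$, let $\Omega$ be thick, and let $T\in\BF$. The following are equivalent:
\begin{enumerate}[{\normalfont(A)}]
\item $T$ is a norm limit of operators $T_b$ with $b\in C_c^\infty(\Cn)$;
\item $T\in\QL$ and $T$ is compact;
\item $T\in\QL$ and $\|Tk_z\|_{p,\varphi}\to0$ as $z\to\infty$;
\item $T\in\QL$ and $\widetilde T(z)\to0$ as $z\to\infty$ in $\Omega$.
\end{enumerate}
The requirement $T\in\QL$ can be omitted from {\normalfont(B)} if $p>1$, and from {\normalfont(C)} if $p\le1$.
\end{thm}

\begin{proof}
By Lemmas \ref{l:QL} and \ref{l:compact}(1), (A) implies (B) and (C). Lemma \ref{l:compact}(2) shows that (B) implies (D). So does (C), because $|\widetilde T(z)|\le C\|Tk_z\|_{p,\varphi}$.

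Assume (D). By Proposition \ref{p:band} and Lemma \ref{l:QL}, $A_r\to T$ in norm. So it suffices to prove (A) for each $A_r=PI_{a_r}$. The function $a_r$ has finite width, and it tends to $0$ at infinity by Proposition \ref{p:berezin}. By \eqref{e:band}, $A_r$ is a norm limit of operators $PI_a$ with $a$ bounded and compactly supported. By Proposition \ref{p:toep}, each of these is a limit of Toeplitz operators with bounded, compactly supported symbols. Lemma \ref{l:compact}(1) gives (A).

The last statement for $p>1$ is Lemma \ref{l:compact}(3). For $p\le1$, note that $\{Tk_z:|z|\le t\}$ is compact in $\Fp$ for every $t$, so its elements have uniformly small tails. Hence
\begin{equation}\label{e:mu}
\mu_p(T)\le\limsup_{z\to\infty}\|Tk_z\|_{p,\varphi},
\end{equation}
and Theorem \ref{t:dist} applies.
\end{proof}

For $1<p<\infty$, the Bauer--Isralowitz theorem therefore holds on every $\Fp$: an operator is compact if and only if it lies in $\Tp$ and its Berezin transform vanishes at infinity. The equivalence of (A) with compactness was proved in \cite[Theorem 1.4]{Is} for $p=2$, and for the classical weight with $1<p<\infty$.

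We turn to essential norms. For $T\in\BF$ put
$$
\tau_p(T)=\lim_{R\to\infty}\sup_{z\in\Cn}\|\chi_{B(0,R)^c}Tk_z\|_{p,\varphi}.
$$

\begin{thm}\label{t:ess}
Let $T$ be any bounded operator on $\Fp$.
\begin{enumerate}[{\normalfont(A)}]
\item If $0<p\le1$, then
$$
\|T\|_e\simeq\tau_p(T)\qquad\text{and}\qquad\|T\|_e+\operatorname{dist}(T,\Tp)\simeq\limsup_{z\to\infty}\|Tk_z\|_{p,\varphi}.
$$
\item If $1<p<\infty$, then
$$
\|T\|_e\simeq\lambda_p(T)+\sup_{r>0}\,\limsup_{z\to\infty}\|M_{\chi_{B(z,r)}}TPM_{\chi_{B(z,r)}}\|_{\Lp\to\Lp}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(A) The functional $\tau_p^p$ is subadditive, is at most $C\|\cdot\|^p$, and vanishes on compact operators by Lemma \ref{l:compact}(2). So $\tau_p(T)\le C\|T\|_e$. Conversely, $T_{\chi_{B(0,R)}}T$ is compact, and
$$
T-T_{\chi_{B(0,R)}}T=PI_{\chi_D\kappa_T},\qquad D=B(0,R)^c\times\Cn .
$$
Lemma \ref{l:kernel}(3) gives $\|T\|_e\le C\tau_p(T)$.

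By Theorems \ref{t:dist} and \ref{t:alg}, $\operatorname{dist}(T,\Tp)\simeq\mu_p(T)$. The argument for \eqref{e:mu} also shows that $\tau_p(T)\le\limsup\|Tk_z\|_{p,\varphi}$. On the other hand, if $|z|>R+r$, then $B(z,r)^c\cup B(0,R)^c=\Cn$. Therefore $\limsup\|Tk_z\|^p_{p,\varphi}\le\mu_p(T)^p+\tau_p(T)^p$.

(B) Both terms on the right are seminorms bounded by $C\|T\|$, and they vanish on compact operators by Lemma \ref{l:compact}. So their sum is at most $C\|T\|_e$. Conversely, $\|T\|_e\le C\lambda_p(T,r)+\|A_r\|_e$ by Proposition \ref{p:band}. We have $A_rf=P\sum_j\chi_{G_j}TP(\chi_{F_j}f)$, and each summand defines a compact operator $T_{\chi_{G_j}}TT_{\chi_{F_j}}$. The $F_j$ are disjoint, and every point lies in $9^n$ of the $G_j$. Discarding finitely many summands, we get
$$
\|A_r\|_e\le C\limsup_{j\to\infty}\|M_{\chi_{G_j}}TPM_{\chi_{F_j}}\|_{\Lp\to\Lp}.
$$
Since $F_j\subset G_j\subset B(rj,2\rho r)$, letting $r\to\infty$ completes the proof.
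\end{proof}

When $T\in\Tp$, the second formula in (A) is \eqref{e:HLW}, and (B) is a variant of \cite[Theorem 1.6]{Is}. The first formula in (A) is the analogue of the column criterion for matrices on $\ell^p$, and it answers \cite[Problem 5.2]{HLW}.

\begin{cor}\label{c:allcompact}
For $0<p\le1$, an operator $T\in\BF$ is compact if and only if
$$
\lim_{R\to\infty}\sup_{z\in\Cn}\int_{|w|\ge R}|\ip{Tk_z}{k_w}|^p\,dV(w)=0 .
$$
\end{cor}

\section{Toeplitz operators with bounded and $\BMO$ symbols}\label{s:symbols}

The approximation results let us turn examples built from kernel functions into examples of Toeplitz operators. Problem 5.3 of \cite{HLW} asks whether \eqref{e:HLW} holds for $1<p<\infty$ when $T=T_b$ with $b$ bounded. As elsewhere in that paper, the constants are to be independent of the operator. (For an estimate that involves the size of the symbol, see \cite[Theorem 1.7]{Is}.) The answer is negative for every $p>1$ and every weight.

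\begin{thm}\label{t:rkt}
Let $1<p<\infty$ and $\eps>0$. There is $b\in L^\infty$ such that, on $\Fp$,
$$
\|T_b\|_e=1\qquad\text{and}\qquad\sup_{z\in\Cn}\|T_bk_z\|_{p,\varphi}\le\eps .
$$
\end{thm}

\begin{proof}
Fix an integer $N\ge1$. Let $\zeta_i=(i,0,\dots,0)$ and $J_m=\{mN+1,\dots,(m+1)N\}$, and put
$$
u_m=N^{-1/2}\sum_{i\in J_m}\sigma_ik_{\zeta_i},\qquad\sigma_i=\pm1 .
$$
The average of $\|u_m\|^2_{2,\varphi}$ over all choices of signs is $1$. So we can choose the signs with $\|u_m\|_{2,\varphi}\ge1$ for every $m\ge0$. By Lemma \ref{l:SV}(1), for $1<q<\infty$,
\begin{equation}\label{e:um}
\|u_m\|_{q,\varphi}\le C_qN^{1/q-1/2},\qquad\sum_m|u_m(z)|e^{-\varphi(z)}\le CN^{-1/2}.
\end{equation}
Define $Af=\sum_m\ip f{u_m}u_m$. This is the operator $I_a$ with
$$
a(w,z)=\sum_mu_m(w)\overline{u_m(z)}e^{-\varphi(w)-\varphi(z)},\qquad|a(w,z)|\le C_Ne^{-\theta|w-z|/2}.
$$
So $A$ is bounded on $\Fp$ and weakly localized. By \eqref{e:um},
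$$
\|Ak_z\|_{p,\varphi}\le\sum_m|\ip{k_z}{u_m}|\,\|u_m\|_{p,\varphi}\le CN^{-1/p'}.
$$

Let $L$ be compact on $\Fp$. The sequence $(u_m)$ is bounded in $L^{p'}_\varphi$ and tends to $0$ locally uniformly, hence weakly. Also $\{Lu_m\}$ is relatively compact. So $\ip{Lu_m}{u_m}\to0$. Since $\ip{Au_m}{u_m}=\sum_l|\ip{u_m}{u_l}|^2\ge1$, we obtain from \eqref{e:um}
$$
1\le\limsup_{m\to\infty}|\ip{(A-L)u_m}{u_m}|\le\|A-L\|\sup_m\|u_m\|_{p,\varphi}\|u_m\|_{p',\varphi}\le C\|A-L\|.
$$
Thus $\|A\|_e\ge c$, with $c$ independent of $N$.

By Theorem \ref{t:alg} there is $b\in L^\infty$ with $\|A-T_b\|\le1/N$. For large $N$ we have $\|T_b\|_e\ge c/2$ and $\sup_z\|T_bk_z\|_{p,\varphi}\le CN^{-1/p'}$. Dividing $b$ by $\|T_b\|_e$ finishes the proof.
\end{proof}

As in \cite{HLW}, a function $f$ belongs to $\BMO$ if $\widetilde f(z)=\int f|k_z|^2e^{-2\varphi}dV$ converges absolutely for all $z$ and
$$
\sup_z\int_{\Cn}|f-\widetilde f(z)|\,|k_z|^2e^{-2\varphi}\,dV<\infty .
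$$
Bounded functions are in $\BMO$, and so is the coordinate function $z_1$, by Lemma \ref{l:SV}(1). The proof of \cite[Theorem 3.2]{HLW} shows that $T_f$ is weakly localized when $f\in\BMO$ and $\widetilde f$ is bounded. Theorems \ref{t:alg} and \ref{t:compact} therefore sharpen that theorem as follows.

\begin{cor}\label{c:bmo}
Let $0<p<\infty$ and let $\Omega$ be thick. Let $S$ be a finite sum of finite products of Toeplitz operators whose symbols are in $\BMO$ and have bounded Berezin transforms. Then $S$ is compact on $\Fp$ if and only if $\widetilde S(z)\to0$ as $z\to\infty$ in $\Omega$.
\end{cor}

Problem 5.4 of \cite{HLW} asks whether \eqref{e:offdiag} still characterizes compactness when the Berezin transforms of the symbols are not assumed bounded. It does not, even for a bounded product of two factors.

\begin{thm}\label{t:bmo}
Let $0<p<\infty$. There is $g\in L^\infty$ such that $T=T_gT_{z_1}$ is bounded on $\Fp$ and satisfies \eqref{e:offdiag} for every $r>0$, but is not compact.
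\end{thm}

\begin{proof}
For $m\ge1$ let $x_m=(t_m,0,\dots,0)$ and $y_m=(t_m+m,0,\dots,0)$, where $t_m>0$ will be chosen below. Put
$$
a_m(w,z)=\big(\chi_{B(y_m,1)}k_{y_m}e^{-\varphi}\big)(w)\,\big(\chi_{B(x_m,1)}\overline{k_{x_m}}e^{-\varphi}\big)(z),\qquad S_m=PI_{a_m}.
$$
The operator $S_m$ has rank one. Lemma \ref{l:SV} gives
\begin{equation}\label{e:Sm}
|\ip{S_mk_z}{k_w}|\le Ce^{-\theta|z-x_m|-\theta|w-y_m|},\qquad\ip{S_mk_{x_m}}{k_{y_m}}\ge c.
\end{equation}
For the second inequality, note that the left side is the product of the two integrals $\int_{B(x,1)}|k_x|^2e^{-2\varphi}dV$ with $x=x_m$ and $x=y_m$.

The function $a_m$ has width $m+2$ and is bounded by $C$. Apply Proposition \ref{p:toep} with $\Omega=\Cn$. It gives numbers $M_m,R_m$, \emph{independent of $t_m$}, and a symbol $b_m$ vanishing off $B(x_m,R_m)$, such that
$$
\|b_m\|_\infty\le M_m,\qquad\|T_{b_m}-S_m\|\le2^{-m}.
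$$
Choose $t_m$ inductively so that $t_m\ge R_m+M_m$ and $t_m\ge t_{m-1}+2m$ (with $t_0=0$), and so that the balls $B(x_m,R_m)$ are disjoint. Then $b=\sum_mb_m$ satisfies $|b(z)|\le|z_1|$. So $b=gz_1$ for some $g$ with $|g|\le1$.

We claim that $T_{z_1}f=z_1f$ for $f\in\Fp$. The functions $f_R=P(\chi_{B(0,R)}f)$ are uniformly bounded in $F^\infty_\varphi$ and converge pointwise to $f$. Each $f_Re^{-\varphi}$ decays exponentially, so $P(z_1f_R)=z_1f_R$. Dominated convergence proves the claim. Consequently $Tf=T_bf=\sum_mT_{b_m}f$ pointwise.

Let $a=\sum_ma_m$. The matrix $([a]_{ij})$ has bounded entries, and a bounded number of nonzero entries in each row and column. So $S=PI_a$ is bounded on $\Fp$, and $Sf=\sum_mS_mf$ pointwise. Therefore
$$
T=S+L,\qquad L=\sum_m(T_{b_m}-S_m),
$$
where the series for $L$ converges in norm and has compact terms. Thus $T$ is bounded and $L$ is compact.

By \eqref{e:Sm}, each $\widetilde{S_m}$ tends to $0$ at infinity and is bounded by $Ce^{-\theta m}$. So $\widetilde S\to0$. Also $\widetilde L\to0$, by Lemma \ref{l:compact}(2). Proposition \ref{p:berezin} now shows that $T$ satisfies \eqref{e:offdiag} for every $r$.

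Finally, $|x_m-x_l|\ge m+l$ for $l\ne m$. So \eqref{e:Sm} gives $|\ip{Sk_{x_m}}{k_{y_m}}|\ge c-Ce^{-\theta m}$. By Lemma \ref{l:compact}(2), $S$ is not compact, and hence neither is $T$.
\end{proof}

\section{Further remarks}\label{s:remarks}

The closure in Theorem \ref{t:alg}(B) cannot be omitted for any $p$. Let $x_m=(2^m,0,\dots,0)$ and $g=\sum_mm^{-1}k_{x_m}$. By Lemma \ref{l:SV}(1), the series converges in $F^q_\varphi$ for $1<q\le\infty$. Hence $Lf=\ip fgk_0$ is a norm limit on $\Fp$ of weakly localized operators. But $|g(x_m)|e^{-\varphi(x_m)}\ge c/m$ for large $m$, so
$$
\int_{\Cn}|\ip{k_0}{Lk_w}|^s\,dV(w)\simeq\|g\|^s_{s,\varphi}=\infty,
$$
and $L$ is not weakly localized. Accordingly, the algebra $\mathrm{WL}^\varphi_p$ of \cite{HLW}, which is stated to be closed in Lemma 2.6 there, should be read as the \emph{closed} algebra generated by the weakly localized operators. With this reading, Theorem \ref{t:alg} says that $\mathrm{WL}^\varphi_p=\QL=\Tp$.

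Quasi-locality cannot be dropped from Theorem \ref{t:compact}(D) for any $p$, as Theorem \ref{t:bmo} shows. For $p\le1$ it cannot be dropped from (B) either, because \cite[Section 5]{HLW} exhibits a rank one operator on $F^p_\alpha$ with $\|Tk_z\|_{p,\varphi}\not\to0$.

Lemma \ref{l:prop} was proved by compactness, so we have no explicit bound for the approximating symbols. Theorem \ref{t:rkt} suggests that their size carries information which the vectors $Tk_z$ do not.

\begin{prob}
Find the best constant $M$ in Proposition \ref{p:toep}, as a function of $r$, $\eps$ and the thickness parameters $R_0,\gamma$.
\end{prob}

We have not addressed the closing question of \cite{HLW}, on Bergman spaces with $p<1$. Both the exponential decay of the kernel and the tiling by cubes would need substitutes there.

\begin{thebibliography}{DHWW}

\bibitem[AZ]{AZ} S. Axler and D. Zheng, \emph{Compact operators via the Berezin transform}, Indiana Univ. Math. J. 47 (1998), 387--400.

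\bibitem[BI]{BI} W. Bauer and J. Isralowitz, \emph{Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$}, J. Funct. Anal. 263 (2012), 1323--1355.

\bibitem[BC]{BC} C. A. Berger and L. A. Coburn, \emph{Heat flow and Berezin--Toeplitz estimates}, Amer. J. Math. 116 (1994), 563--590.

\bibitem[De]{De} V. Dewage, \emph{Toeplitz algebra of bounded symmetric domains: a quantum harmonic analysis approach via localization}, arXiv:2502.03625.

\bibitem[DHWW]{DHWW} Y. Duan, J. Hong, S. Wang and Z. Wang, \emph{Localization and weighted theory on the Bergman spaces}, arXiv:2609.27713.

\bibitem[Fu1]{Fu1} R. Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. 279 (2020), 108661.

\bibitem[Fu2]{Fu2} R. Fulsche, \emph{Toeplitz operators on non-reflexive Fock spaces}, Rev. Mat. Iberoam. 40 (2024), 1115--1148.

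\bibitem[Ha]{Ha} R. Hagger, \emph{Essential commutants and characterizations of the Toeplitz algebra}, J. Operator Theory 86 (2021), 125--143.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[HLW]{HLW} Z. Hu, X. Lv and B. D. Wick, \emph{Localization and compactness of operators on Fock spaces}, arXiv:1712.07278. Statement numbers refer to the arXiv version.

\bibitem[Is]{Is} J. Isralowitz, \emph{Compactness and essential norm properties of operators on generalized Fock spaces}, J. Operator Theory 73 (2015), 281--314. Statement numbers refer to arXiv:1305.7475.

\bibitem[IMW]{IMW} J. Isralowitz, M. Mitkovski and B. D. Wick, \emph{Localization and compactness in Bergman and Fock spaces}, Indiana Univ. Math. J. 64 (2015), 1553--1573.

\bibitem[LW]{LW} Y. Li and Z. Wang, \emph{Compact Toeplitz operators via the Berezin transform on radial weighted Bergman spaces}, arXiv:2608.23733.

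\bibitem[SV]{SV} A. P. Schuster and D. Varolin, \emph{Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces}, Integral Equations Operator Theory 72 (2012), 363--392.

\bibitem[ST]{ST} J. \v Spakula and A. Tikuisis, \emph{Relative commutant pictures of Roe algebras}, Comm. Math. Phys. 365 (2019), 1019--1048.

\bibitem[SZ]{SZ} J. \v Spakula and J. Zhang, \emph{Quasi-locality and property A}, J. Funct. Anal. 278 (2020), 108299.

\bibitem[Su]{Su} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. 56 (2007), 2185--2232.

\bibitem[Xia]{Xia} J. Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. 269 (2015), 781--814.

\bibitem[XZ]{XZ} J. Xia and D. Zheng, \emph{Localization and Berezin transform on the Fock space}, J. Funct. Anal. 264 (2013), 97--117.

\end{thebibliography}

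\end{document}
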